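\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A pigeonhole proof of the Bella--Sch\"affner theorem]{A pigeonhole proof of the Bella--Sch\"affner Lipschitz theorem for $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella and Sch\"affner proved that scalar local minimizers of autonomous functionals with $(p,q)$-growth are locally Lipschitz if $\frac qp<1+\frac2{n-1}$ and $n\ge3$, and that $(n-3)q<(n-1)p$ suffices for minimizers in $W^{1,q}_{\rm loc}$. We give one short proof of both statements, with the same exponents in the estimates, for all $n\ge2$ and $p>1$. It uses Poincar\'e's inequality, but no Sobolev inequality and no result of De Giorgi--Nash--Moser theory. The number $n-1$ comes from counting cubes.
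\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and write $\br z=(1+|z|^2)^{1/2}$. Let $1<p\le q<\infty$ and $0<m\le M$, and let $f\in C^2(\R^n)$ satisfy
\begin{equation}\label{ass}
m|z|^p\le f(z)\le M(1+|z|^q),\qquad m\br z^{p-2}I\le D^2f(z)\le M\br z^{q-2}I .
\end{equation}
A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a \emph{local minimizer} if $f(\nabla u)\in L^1_{\rm loc}(\Omega)$ and
\[
\int_{\operatorname{supp}\varphi}f(\nabla u)\le\int_{\operatorname{supp}\varphi}f(\nabla u+\nabla\varphi)
\quad\text{for all $\varphi\in W^{1,1}(\Omega)$ with $\operatorname{supp}\varphi\Subset\Omega$.}
\]

\subsection*{Known results}
Improving on Marcellini \cite{M}, Bella and Sch\"affner \cite{BS20} proved the following for $p\ge2$.
\begin{itemize}
\item[(I)] If $n\le3$, or if $n\ge4$ and $\frac qp<1+\frac2{n-3}$, every local minimizer in $W^{1,q}_{\rm loc}(\Omega)$ is locally Lipschitz.
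\item[(II)] If $\frac qp<1+\min\{1,\frac2{n-1}\}$, every local minimizer is locally Lipschitz.
\end{itemize}
Their proof starts from Caccioppoli inequalities for all powers of the derivatives. It optimizes over radial cut-off functions as in \cite{BS21}, applies the Sobolev inequality on spheres, and runs a Moser iteration. A second iteration and an approximation give (II). The cases $n=2$ and $p=q$ are quoted from the literature.

A later proof of (II) for $n\ge3$ and $p>1$ is in \cite{BS24}; it follows the scheme of Beck and Mingione \cite{BM}. It keeps the optimized cut-offs and the Sobolev inequality on spheres. It then uses a De Giorgi iteration, a second iteration to absorb the supremum of the gradient, and the classical regularity theory for the approximating problems. For $n=2$, Sch\"affner \cite{S} reached $q<3p$ by a short argument specific to the plane. The papers \cite{BS24,S} allow degenerate integrands and \cite{BS24} allows a forcing term; we do not consider these extensions. For linear equations, the gain from $n$ to $n-1$ has recently been extended to coarsely elliptic coefficients in \cite{AAKT}, by an argument on boundaries of cubes.

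\subsection*{The result}
We prove (I) and (II) together, in the following form.

\begin{theorem}\label{main}
Assume \eqref{ass}, and let $s\in[p,\infty)$ satisfy
\[
\kappa:=s-\tfrac{n-1}2\,(q-p)>0 .
\]
Then every local minimizer $u\in W^{1,s}_{\rm loc}(\Omega)$ is locally Lipschitz. There is $C=C(n,p,q,s,m,M)$ such that for every ball $B\Subset\Omega$,
\begin{equation}\label{est}
\dist(x,\partial B)^n\,|\nabla u(x)|^\kappa\le C\int_B\br{\nabla u}^s\qquad\text{for a.e. }x\in B .
\end{equation}
\end{theorem}

For $s=q$ we have $2\kappa=(n-1)p-(n-3)q$, and we obtain (I). For $s=p$ we have $2\kappa=(n+1)p-(n-1)q$. Every local minimizer lies in $W^{1,p}_{\rm loc}$ by \eqref{ass}, so we obtain (II), and also the range $q<3p$ of \cite{S} when $n=2$. For concentric balls and $0<\rho<1$, \eqref{est} gives
\[
\|\nabla u\|_{L^\infty(B_{\rho R})}\le C\big((1-\rho)R\big)^{-n/\kappa}\,\|\br{\nabla u}\|_{L^s(B_R)}^{s/\kappa}.
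\]
For $n\ge4$, the values of $s/\kappa$ at $s=q$ and $s=p$ are exactly the exponents $\theta$ and $\alpha$ of \cite{BS20}. For $n=3$ they are the limiting values that are excluded there.

\subsection*{What is new}
The main novelty is the proof of Lemma~\ref{key}. We compare a subsolution with a pyramid. We flatten the pyramid on the few layers of a grid that contain a bad cube, lift it slightly, and halve the mesh. The total rise is a geometric series. This one induction replaces the cut-off optimization, the Sobolev inequalities on spheres and balls, and the Moser or superlinear De Giorgi recursion. The lemma is applied once, to one directional derivative, and no second iteration follows. There are no separate cases for $n=2$, $n=3$ or $p=q$, and one approximation argument serves all $s$.

Several ideas are borrowed. Truncation combined with Chebyshev's inequality goes back to De Giorgi \cite{DG}. The insight that a cut-off adapted to the solution gains one dimension is due to Bella and Sch\"affner \cite{BS21}. Selecting a point by a weighted supremum is a standard device. Mollified boundary data and a penalty term are used in \cite{ELM}, and Hilbert--Haar minimizers are used as approximants in, for example, \cite{EMMP}.

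\subsection*{Tools}
Besides basic properties of Sobolev spaces, we use three textbook facts. In (b) and (c), $B$ is a ball and $g\in C^2(\R^n)$ has $D^2g>0$ everywhere. No growth condition is involved.

\smallskip
\noindent(a) \emph{Poincar\'e's inequality.} If $K$ is a cube of side $h$ and $w\in H^1(K)$ vanishes on at least half of $K$, then
\[
\int_Kw^2\le h^2\int_K|\nabla w|^2 .
\]
Indeed, the mean $\bar w$ satisfies $|K|\bar w^2\le2\int_K(w-\bar w)^2$. Hence $\int_Kw^2\le3\int_K(w-\bar w)^2\le3\pi^{-2}h^2\int_K|\nabla w|^2$.

\smallskip
\noindent(b) \emph{The Hilbert--Haar theorem} \cite[Theorems 1.1 and 1.2]{G}. If $u_0$ is smooth near $\overline B$, then $\int_Bg(\nabla w)$ attains its minimum among the Lipschitz functions $w$ on $\overline B$ with $w=u_0$ on $\partial B$. This is proved by comparison with affine functions and with translates. We call such a $w$ a \emph{Lipschitz minimizer} for $g$.

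\smallskip
\noindent(c) \emph{Differentiating the equation} (cf.\ \cite[\S8.1]{G}). A Lipschitz minimizer $w$ for $g$ lies in $W^{2,2}_{\rm loc}(B)$, and for every unit vector $e$,
\[
\Div\big(D^2g(\nabla w)\nabla\partial_ew\big)=0\quad\text{weakly in }B .
\]
This follows by taking difference quotients in $\Div Dg(\nabla w)=0$, since $D^2g$ is bounded and uniformly positive on bounded sets. We use it only qualitatively.

\section{The pyramid lemma}

Let $Q=(-1,1)^n$ and $\|x\|=\max_i|x_i|$.

\begin{lemma}\label{key}
Let $A$ be a bounded measurable symmetric matrix field on $Q$. Let $v\in H^1(Q)$ satisfy $v\le1$ and $\int_QA\nabla v\cdot\nabla w\le0$ for all nonnegative $w\in H^1_0(Q)$. Suppose that $I\le A\le\Lambda I$ a.e.\ on $\{v>0\}$, where $\Lambda\ge1$. Then
\[
v(x)\le\|x\|+6\cdot2^n\Big(\Lambda^{\frac{n-1}2}\,|\{v>0\}|\Big)^{1/n}\qquad\text{for a.e. }x\in Q .
\]
\end{lemma}

\begin{proof}
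For $h\in\{1,\frac12,\frac14,\dots\}$, divide $Q$ into a grid of cubes of side $h$. Each cube lies in one \emph{layer} $\{ih\le\|x\|\le(i+1)h\}$, where $i$ is an integer. An \emph{$h$-pyramid} is a function $\phi(x)=\psi(\|x\|)$, where $\psi\colon[0,1]\to\R$ is affine with slope $0$ or $1$ on each interval $[ih,(i+1)h]$, and $\psi(1)\ge1$. Note that $\phi(x)\ge\|x\|$, and that an $h$-pyramid is also an $\frac h2$-pyramid. Let $T_\phi$ be the union of the layers with slope $1$, and put
\[
a(\phi)=|T_\phi\cap\{v>\phi\}|,\qquad N=2^n\sqrt\Lambda .
\]

\emph{Step 1: an energy inequality.} The function $w=(v-\phi)_+$ belongs to $H^1_0(Q)$, because $0\le w\le1-\|x\|$. Let $E=\{v>\phi\}\subset\{v>0\}$. Testing with $w$ gives $\int_EA\nabla w\cdot\nabla w\le-\int_EA\nabla\phi\cdot\nabla w$. By Cauchy--Schwarz, $\int_EA\nabla w\cdot\nabla w\le\int_EA\nabla\phi\cdot\nabla\phi$. Since $|\nabla\phi|=\mathbf 1_{T_\phi}$ a.e., we get
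\begin{equation}\label{energy}
\int_Q|\nabla(v-\phi)_+|^2\le\Lambda\,a(\phi).
\end{equation}

\emph{Step 2: halving the mesh. If $\phi$ is an $h$-pyramid with $a(\phi)\le Nh^n$, then there is an $h$-pyramid $\phi^*\le\phi+3Nh$ with $a(\phi^*)\le N(h/2)^n$.}

Call a grid cube in $T_\phi$ \emph{bad} if $v>\phi$ on more than half of it. There are at most $2N$ bad cubes. Change the slope to $0$ on every layer that contains one, keeping the value on $\partial Q$ fixed. The resulting $h$-pyramid $\tilde\phi$ satisfies
\[
\phi\le\tilde\phi\le\phi+2Nh,\qquad T_{\tilde\phi}\subset T_\phi,\qquad a(\tilde\phi)\le a(\phi).
\]
No cube in $T_{\tilde\phi}$ is bad, so $w=(v-\tilde\phi)_+$ vanishes on at least half of each such cube. Let $\phi^*=\tilde\phi+Nh$. Chebyshev's inequality, (a) summed over these cubes, and \eqref{energy} give
\[
(Nh)^2a(\phi^*)\le\int_{T_{\tilde\phi}}w^2\le h^2\int_Q|\nabla w|^2\le h^2\Lambda\,a(\phi).
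\]
Hence $a(\phi^*)\le4^{-n}a(\phi)\le N(h/2)^n$.

\smallskip
\emph{Step 3: summing.} Let $\mu=|\{v>0\}|$; we may assume $\mu>0$. As $\mu\le2^n\le N$, there is a smallest $h\in\{1,\frac12,\frac14,\dots\}$ with $\mu\le Nh^n$. Start from $\phi_0(x)=\|x\|$ and apply Step~2 with meshes $h,h/2,h/4,\dots$. This gives pyramids $\phi_j\le\|x\|+6Nh$ with $a(\phi_j)\to0$. By \eqref{energy}, $(v-\phi_j)_+\to0$ in $H^1_0(Q)$, so $v\le\|x\|+6Nh$ a.e. Finally, $N(h/2)^n<\mu$ gives
\[
Nh\le2\big(N^{n-1}\mu\big)^{1/n}=2^n\big(\Lambda^{\frac{n-1}2}\mu\big)^{1/n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix a ball $B\Subset\Omega$, write $d(x)=\dist(x,\partial B)$, and set
\[
F(w)=\int_Bf(\nabla w),\qquad G(w)=\int_B\br{\nabla w}^s,\qquad S(w)=\esssup_B\,d^n|\nabla w|^\kappa .
\]
We must show that $S(u)\le CG(u)$. The positive constants $c,C$ depend only on $n,p,q,s,m,M$.

\begin{proposition}\label{apriori}
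Let $\e>0$, and let $w$ be a Lipschitz minimizer on $B$ for $g(z)=f(z)+\e\br z^s$. Then $S(w)\le CG(w)$.
\end{proposition}

\begin{proof}
The number $S(w)$ is finite, and we may assume it is positive. Choose a Lebesgue point $x_0$ of $\nabla w$ such that $d_0=d(x_0)$ and $L=|\nabla w(x_0)|$ satisfy
\[
S(w)\le2d_0^nL^\kappa .
\]
If $L\le1$, then $S(w)\le2d_0^n\le C|B|\le CG(w)$. So assume $L>1$.

Let $r=d_0/(2\sqrt n)$. On the cube $x_0+rQ\Subset B$ we have $d\ge d_0/2$. Hence $|\nabla w|\le bL$ a.e.\ there, with $b=2^{(n+1)/\kappa}$. Put $e=\nabla w(x_0)/L$ and
\[
v(y)=\frac{\partial_ew(x_0+ry)-L/2}{bL},\qquad y\in Q .
\]
Then $v\le1$, and $0$ is a Lebesgue point of $v$ with value $1/(2b)$.

On $\{v>0\}$, the vector $z=\nabla w(x_0+ry)$ satisfies $L/2\le\br z\le2bL$. The eigenvalues of the Hessian of $\br z^s$ lie between $s\br z^{s-2}$ and $s(s-1)\br z^{s-2}$. So by \eqref{ass} and $L>1$, on this set
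\[
\lambda I\le D^2g(z)\le\Lambda\lambda I,\qquad\text{where }\lambda=c\,(L^{p-2}+\e L^{s-2}),\quad\Lambda=CL^{q-p}.
\]
By (c), Lemma~\ref{key} applies to $v$ with $A(y)=\lambda^{-1}D^2g(\nabla w(x_0+ry))$. Averaging its conclusion over balls shrinking to $0$, we find
\[
|\{v>0\}|\ge c\,\Lambda^{-\frac{n-1}2}\ge c\,L^{\kappa-s}.
\]
Therefore $G(w)\ge(L/2)^s\,r^n\,|\{v>0\}|\ge c\,d_0^nL^\kappa\ge c\,S(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=u+W^{1,s}_0(B)$. Extending variations by zero, we see that $u$ minimizes $F$ on $X$. It is the only minimizer, since $f$ is strictly convex. The functionals $F$, $G$ and $S$ are nonnegative. They are weakly lower semicontinuous on $W^{1,s}(B)$, because their sublevel sets are convex and closed.

Let $u_j=u*\rho_j$ be standard mollifications of $u$. Then $u_j\to u$ in $W^{1,s}(B)$, so $G(u_j)\to G(u)$. Jensen's inequality gives $f(\nabla u_j)\le f(\nabla u)*\rho_j$, so $\limsup_jF(u_j)\le F(u)$.

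Fix $\e>0$. By (b), $F+\e G$ has a minimizer $w_j$ among the Lipschitz functions equal to $u_j$ on $\partial B$. Comparing $w_j$ with $u_j$ gives
\begin{equation}\label{compare}
\limsup_j\big(F(w_j)+\e G(w_j)\big)\le F(u)+\e G(u).
\end{equation}
Since $w_j-u_j\in W^{1,s}_0(B)$, the sequence $(w_j)$ is bounded in $W^{1,s}(B)$, and a subsequence converges weakly to some $u^\e\in X$. Along this subsequence,
\[
\liminf_jF(w_j)\ge F(u^\e)\ge F(u),
\]
so \eqref{compare} forces $\limsup_jG(w_j)\le G(u)$. Lower semicontinuity, \eqref{compare} and Proposition~\ref{apriori} now give
\[
G(u^\e)\le G(u),\qquad F(u^\e)\le F(u)+\e G(u),\qquad S(u^\e)\le CG(u).
\]
By the first inequality, $u^\e$ converges weakly to an element of $X$ along some sequence $\e\to0$. By the second, the limit minimizes $F$, so it equals $u$. By the third, $S(u)\le CG(u)$. This is \eqref{est}. As $B$ was arbitrary, $u$ is locally Lipschitz.
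\end{proof}

\begin{remark}[A by-product, not used above]
Let $A$ be measurable and symmetric with $I\le A\le\Lambda I$, and let $v\in H^1(B_1)$ satisfy $\Div(A\nabla v)\ge0$ weakly. Then for every $n\ge2$,
\[
\esssup_{B_{1/2}}v\le C(n)\,\Lambda^{\frac{n-1}4}\,\|v_+\|_{L^2(B_1)} .
\]
To see this, take $B=B_{3/4}$ and $S=\esssup_Bd^nv_+^2$, which is finite by De Giorgi's theorem. If $S>0$, choose a Lebesgue point $x_0$ with $L=v(x_0)>0$ and $S\le2d_0^nL^2$, where $d_0$ and $r$ are defined as in Proposition~\ref{apriori}. Lemma~\ref{key}, applied to $(v(x_0+ry)-L/2)/(2^{(n+1)/2}L)$, gives $\int_Bv_+^2\ge c(n)\Lambda^{-(n-1)/2}S$, and the estimate follows.

This estimate was proved in \cite{BS24} for $n\ge4$ and in \cite{S} for $n=2$, and those papers show that no smaller exponent is possible in any dimension. For $n=3$, \cite{BS24} obtains every exponent larger than $\frac12$. Lemma~\ref{key} removes that loss.
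\end{remark}

\begin{thebibliography}{99}

\bibitem{AAKT} S.~Armstrong, B.~Avelin, T.~Kuusi and A.~Turpeinen, \emph{Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range}, arXiv:2610.11879 (2026).

\bibitem{BM} L.~Beck and G.~Mingione, \emph{Lipschitz bounds and nonuniform ellipticity}, Comm. Pure Appl. Math. \textbf{73} (2020), 944--1034.

\bibitem{BS20} P.~Bella and M.~Sch\"affner, \emph{On the regularity of minimizers for scalar integral functionals with $(p,q)$-growth}, Anal. PDE \textbf{13} (2020), 2241--2257; arXiv:1904.12279.

\bibitem{BS21} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.

\bibitem{BS24} P.~Bella and M.~Sch\"affner, \emph{Lipschitz bounds for integral functionals with $(p,q)$-growth conditions}, Adv. Calc. Var. \textbf{17} (2024); arXiv:2202.12999.

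\bibitem{DG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{EMMP} M.~Eleuteri, P.~Marcellini, E.~Mascolo and S.~Perrotta, \emph{Local Lipschitz continuity for energy integrals with slow growth}, Ann. Mat. Pura Appl. \textbf{201} (2022); arXiv:2105.08271.

\bibitem{ELM} L.~Esposito, F.~Leonetti and G.~Mingione, \emph{Higher integrability for minimizers of integral functionals with $(p,q)$ growth}, J. Differential Equations \textbf{157} (1999), 414--438.

\bibitem{G} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{M} P.~Marcellini, \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations \textbf{90} (1991), 1--30.

\bibitem{S} M.~Sch\"affner, \emph{Lipschitz bounds for nonuniformly elliptic integral functionals in the plane}, arXiv:2402.06252 (2024).

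\end{thebibliography}

\end{document}
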